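\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Weak factorization]{Weak factorization in commutative Banach algebras.
From approximate divisors to Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Cohen type in which bounded approximate common divisors
take the place of a bounded approximate identity. It characterizes the
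commutative Banach algebras in which null sequences factor weakly. For every
dense subgroup $G$ of $\R$ we show that each element of
$\ell^{1}(G\cap(0,\infty))$ is a sum of two products, and that some element is
not a product. Thus weak factorization does not imply factorization for
separable commutative semisimple Banach algebras. We also give separable
counterexamples among maximal ideals of uniform algebras and among radical
algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

An algebra $A$ \textit{factors} if each of its elements is a product of two
elements, and \textit{factors weakly} if each element is a finite sum of
products. By Cohen's theorem \cite{C59}, a Banach algebra with a bounded
approximate identity factors. Moreover, \textit{null sequences factor} in such
an algebra: each of them has the form $(xb_{m})$ with $b_{m}\rightarrow0$ (see
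\cite[Section 2.9]{D00}). If each null sequence is a finite sum of sequences of
this form, one says that \textit{null sequences factor weakly}.

The converse of Cohen's theorem is false. This was shown by Paschke \cite{P73},
by Leinert \cite{L76} for commutative algebras, and by Willis \cite{W92} for
separable commutative algebras. On the other hand, for weakly self-adjoint
function algebras weak factorization forces a kind of bounded local units
\cite{FGL79}.

Dales, Feinstein and Pham \cite{DFP} arranged the factorization properties of
commutative Banach algebras in a chain and asked which implications in it can
be reversed. They considered Banach function algebras, maximal ideals of
uniform algebras and radical algebras, with and without separability. We treat
the following link of their chain.

\medskip
\textit{Does every commutative Banach algebra that factors weakly also factor?}
\medskip

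To our knowledge this question has remained open. We answer it in the negative,
by a separable algebra in each of the three classes. The semisimple
counterexamples are classical objects. For a dense subgroup $G$ of $\R$ put
$G^{+}=G\cap(0,\infty)$, and let $M(G)$ be the maximal ideal of the big disc
algebra of $G$ at the centre of the big disc. Our main results are these.

\begin{itemize}
\item Null sequences in a commutative Banach algebra factor weakly if and only
if the algebra has \textit{bounded approximate divisors}
(Theorem \ref{cohen}).

\item Every element of $\ell^{1}(G^{+})$, and every element of $M(G)$, is a sum
of two products (Corollary \ref{two}).

\item $M(G)$ does not factor if $G$ has infinite rank (Theorem \ref{uniform}).

\item $\ell^{1}(G^{+})$ does not factor, whatever $G$ is (Theorem \ref{main}).
\end{itemize}

\noindent In particular, the number of products needed to represent all
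elements of $\ell^{1}(\Q^{+})$, or of $\ell^{1}(\R^{+})$, is exactly two.

Section 2 contains the positive results. As in Cohen's proof, the factors are
obtained by successive small corrections. Without an approximate identity a new
divisor cannot be absorbed into the old factor. We put it into a spare
coordinate, and then free that coordinate again by an invertible matrix. The
radical counterexample follows at once.

Section 3 deals with Dirichlet series whose exponents are rationally
independent. If no small group of terms dominates, the zero set is so well
connected that it cannot be shared between two factors. For exponential
polynomials the factorization theory goes back to Ritt \cite{R27}. Our factors
are infinite series, and the argument is topological. It uses a Morse function
familiar from the theory of planar polygon spaces \cite{FS07}.

A group such as $\Q$ has no independent exponents. In Section 4 we show that
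the conclusion of Section 3 approximately survives a small change of the
exponents, as long as the $\ell^{1}$-norms of the factors stay bounded. A
diagonal construction completes the proof.

\subsection{Preliminaries}

\subsubsection{Algebras and matrices}

All algebras are complex and commutative. We write $A^{1}$ for the unitization
of a Banach algebra $A$, and $c_{0}(A)$ for the Banach $A^{1}$-module of null
sequences in $A$, with the supremum norm. The module action is written on
either side. The norm of a rectangular matrix over $A^{1}$ or $c_{0}(A)$ is the
sum of the norms of its entries, so that $\|ST\|\leq\|S\|\|T\|$. The transpose
of $S$ is $S^{\top}$.

\subsubsection{Series and big disc algebras}

Elements of $\ell^{1}[0,\infty)$ are written as $a=\sum_{t}a_{t}z^{t}$, where
$z^{t}z^{t'}=z^{t+t'}$, and $\supp a=\{t:a_{t}\neq0\}$. We also regard them as
discrete measures on $[0,\infty)$.

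Let $\Gamma$ be the dual of the discrete group $\R$, with Haar probability
measure $d\chi$. It is compact and connected. The characters
$e_{y}(t)=e^{-ity}$ form a dense one-parameter subgroup, and
\begin{equation}
\lim_{T\rightarrow\infty}\frac{1}{2T}\int_{-T}^{T}F(e_{y})\,dy
=\int_{\Gamma}F(\chi)\,d\chi\qquad(F\in C(\Gamma)).\label{mean}
\end{equation}
For $a\in\ell^{1}[0,\infty)$, $\chi\in\Gamma$ and $\re s\geq0$ put
\[
a^{\chi}=\sum_{t}a_{t}\chi(t)z^{t},\qquad
a(\chi,s)=\sum_{t}a_{t}\chi(t)e^{-ts}.
\]
Let $\mathcal{A}$ be the uniform closure of the algebra of these functions. Each
$a\in\mathcal{A}$ is bounded and continuous, is holomorphic in $s$ for
$\re s>0$, and satisfies $a(\chi,s+iy)=a(\chi e_{y},s)$. By the maximum
principle its norm is $\max_{\chi}|a(\chi,0)|$.

Let $G$ be a dense subgroup of $\R$. The closed linear span in $\mathcal{A}$ of
the elements $z^{t}$, $t\in G^{+}$, is denoted by $M(G)$. It is a maximal ideal
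of the uniform algebra $\C1+M(G)$, the \textit{big disc algebra} of Arens and
Singer \cite{AS56}.

\subsubsection{The Jessen function}

For $a\in\mathcal{A}$ and $\sigma>0$ put
\[
J_{a}(\sigma)=\int_{\Gamma}\log|a(\chi,\sigma)|\,d\chi
\]
(cf. \cite{JT45}). Clearly $J_{ab}=J_{a}+J_{b}$. We need three more properties.

\begin{enumerate}
\item[(1$_{J}$)] $J_{a}$ is non-increasing.

\item[(2$_{J}$)] If $a$ has no zeros in $\Gamma\times(\sigma_{0},\infty)$, then
$J_{a}$ is affine on $(\sigma_{0},\infty)$.

\item[(3$_{J}$)] If $a\in M(\R)$, then $J_{a}(\sigma)\rightarrow-\infty$ as
$\sigma\rightarrow\infty$.
\end{enumerate}

Indeed, $J_{a}(\re s)=\int\log|a(\chi,s)|\,d\chi$ is subharmonic in $s$. So
$J_{a}$ is convex, and it is bounded above; this gives (1$_{J}$). In (2$_{J}$)
the same function is harmonic. In (3$_{J}$) we have $a(\chi,\sigma)\rightarrow0$
uniformly in $\chi$.

\section{Bounded approximate divisors}

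\subsection{Definition and examples}

We say that a Banach algebra $A$ has \textit{bounded approximate divisors of
length} $n$ if there is a constant $C\geq1$ with the following property. For
each finite set $F\subset A$ and each $\varepsilon>0$ there is a row
$u\in A^{n}$, $\|u\|\leq1$, such that every $a\in F$ admits a column
$v\in A^{n}$ with
\begin{equation}
\|a-uv\|<\varepsilon\quad\text{and}\quad\|v\|\leq C\|a\|.\label{div}
\end{equation}
A bounded approximate identity gives such divisors, of length $1$. In general,
however, $v$ need not be close to a multiple of $a$.

\begin{example}
\label{ex}Let $G$ be a dense subgroup of $\R$, and let $\omega(t)=e^{-t^{2}}$.
The algebras $\ell^{1}(G^{+})$, $M(G)$ and $\ell^{1}(G^{+},\omega)$ have bounded
approximate divisors of length $1$.
\end{example}

\begin{proof}
Finite sums $a=\sum a_{t}z^{t}$ with $t\in G^{+}$ are dense in each of these
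algebras. Given finitely many such sums, take $\tau\in G^{+}$ smaller than all
their exponents. Then $a=z^{\tau}v$, where $\|z^{\tau}\|\leq1$. We have
$\|v\|=\|a\|$ in the first two algebras, and $\|v\|\rightarrow\|a\|$ as
$\tau\rightarrow0$ in the third. So one can take $C=2$.
\end{proof}

None of these algebras has an approximate identity, even an unbounded one,
because the coefficient of $z^{t}$ in $z^{t}a$ is always zero.

\subsection{The factorization theorem}

Let $A$ have bounded approximate divisors of length $n$, and let $X=c_{0}(A)$.
Finitely supported sequences are dense in $X$. Hence, after replacing $C$ by
$nC$, we may use (\ref{div}) for finite sets $F\subset A\cup X$, with
$v\in X^{n}$ when $a\in X$.

Let $L\geq1$. A pair consisting of a row $x\in A^{2n}$ and a column
$y\in X^{2n}$ is called $L$\textit{-special} if
\begin{equation}
x=(u,0)S,\qquad y=S^{-1}\begin{pmatrix}c\\Du^{\top}\end{pmatrix},
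\label{special}
\end{equation}
where $u\in A^{n}$ is a row, $c\in X^{n}$ is a column, $D$ is an $n\times n$
matrix over $X$, $S\in GL_{2n}(A^{1})$, and
\[
\|u\|\leq1,\qquad\max\{\|S\|,\|S^{-1}\|,\|c\|,\|D\|\}\leq L.
\]
Note that $xy=uc$. It is essential that $r$ and $L'$ in the next lemma do not
depend on the pair, on $b$ or on $\eta$.

\begin{lemma}
\label{step}For every $L\geq1$ and $\varepsilon\in(0,1]$ there are $r>0$ and
$L'\geq1$ with the following property. If $(x,y)$ is $L$-special, $b\in X$,
$\|b\|\leq r$ and $\eta>0$, then there is an $L'$-special pair $(x',y')$ such
that
\[
\|x'-x\|\leq\varepsilon,\qquad\|y'-y\|\leq\varepsilon,\qquad
\|x'y'-xy-b\|\leq\eta.
\]
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/(4L^{2})$ and $r=\delta\varepsilon/(4CL)$. Let $(x,y)$
be given by (\ref{special}), and let $\gamma>0$. Apply (\ref{div}) to $b$ and to
the entries of $u$ and $c$. We obtain a row $v\in A^{n}$ with $\|v\|\leq1$,
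$n\times n$ matrices $W$ over $A$ and $E$ over $X$, and a column $e\in X^{n}$
such that
\begin{gather*}
\|vW-u\|\leq\gamma,\qquad\|Ev^{\top}-c\|\leq\gamma,\qquad\|ve-b\|\leq\gamma,\\
\|W\|\leq C,\qquad\|E\|\leq CL,\qquad\|e\|\leq Cr.
\end{gather*}
Put $D'=E-\delta D^{\top}$ and
\[
x'=(vW,\delta v)S,\qquad
y'=S^{-1}\begin{pmatrix}D'v^{\top}\\Du^{\top}+\delta^{-1}e\end{pmatrix}.
\]
Then
\[
\|x'-x\|\leq L(\gamma+\delta),\qquad
\|y'-y\|\leq L(\gamma+\delta L+\delta^{-1}Cr)=L\gamma+\varepsilon/2.
\]
By commutativity, $vDu^{\top}=uD^{\top}v^{\top}$. Therefore
\[
x'y'=vWD'v^{\top}+\delta vDu^{\top}+ve=(vW-u)D'v^{\top}+uEv^{\top}+ve,
\]
whence $\|x'y'-uc-b\|\leq\gamma\bigl((C+1)L+2\bigr)$. So the three required
inequalities hold for small $\gamma$.

It remains to bring $(x',y')$ to the form (\ref{special}). Let
\[
H=\begin{pmatrix}W&\delta I\\I&0\end{pmatrix},\qquad\text{so that}\qquad
H^{-1}=\begin{pmatrix}0&I\\\delta^{-1}I&-\delta^{-1}W\end{pmatrix}.
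\]
With $S'=HS$ and $c'=WD'v^{\top}+\delta Du^{\top}+e$ we have
\[
x'=(v,0)S',\qquad y'=(S')^{-1}\begin{pmatrix}c'\\D'v^{\top}\end{pmatrix}.
\]
The norms of $S'$, $(S')^{-1}$, $c'$ and $D'$ are bounded by a number $L'$ that
depends only on $n$, $C$, $L$ and $\varepsilon$.
\end{proof}

\begin{theorem}
\label{cohen}Let $A$ be a commutative Banach algebra. Then

\begin{enumerate}
\item If $A$ has bounded approximate divisors of length $n$, then each
$\xi\in c_{0}(A)$ can be written as $\xi=x_{1}\xi_{1}+\dots+x_{2n}\xi_{2n}$ with
$x_{i}\in A$ and $\xi_{i}\in c_{0}(A)$;

\item If null sequences in $A$ factor weakly, then $A$ has bounded approximate
divisors of some length.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $L_{0}=2n$. Let $r_{k}$ and $L_{k+1}$ be the numbers given by Lemma
\ref{step} for $L=L_{k}$ and $\varepsilon=2^{-k}$. Multiplying $\xi$ by a
scalar, we may assume that $\|\xi\|\leq r_{0}$. The pair $(x^{(0)},y^{(0)})=(0,0)$
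is $L_{0}$-special.

Suppose that $(x^{(k)},y^{(k)})$ is $L_{k}$-special and that
$b=\xi-x^{(k)}y^{(k)}$ has norm at most $r_{k}$. The lemma gives an
$L_{k+1}$-special pair $(x^{(k+1)},y^{(k+1)})$, whose components are within
$2^{-k}$ of the previous ones, such that
\[
\|\xi-x^{(k+1)}y^{(k+1)}\|\leq\min\{r_{k+1},2^{-k}\}.
\]
So the induction continues. The pairs converge to a pair $(x,y)$ with $xy=\xi$.

(2) Assume the contrary. Then for each $k$ there is a finite set
$F_{k}\subset A$ for which no row $u\in A^{k}$ with $\|u\|\leq1$ gives exact
representations $a=uv$, $\|v\|\leq k^{2}\|a\|$, of all $a\in F_{k}$. We may
assume that all elements of $F_{k}$ have norm $1/k$.

Listing the sets $F_{k}$ one after another, we get a null sequence. Hence there
are a non-zero row $x\in A^{m}$ and a number $K$ such that each term $a$ of this
sequence equals $xv_{a}$ with $\|v_{a}\|\leq K$. For $a\in F_{k}$ we obtain
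$a=(x/\|x\|)v$ with $\|v\|\leq K\|x\|k\|a\|$. Padding $x$ and $v$ with zeros, we
reach a contradiction when $k\geq\max\{m,K\|x\|\}$.
\end{proof}

\subsection{First applications}

Example \ref{ex} and Theorem \ref{cohen} give the following.

\begin{corollary}
\label{two}Let $G$ be a dense subgroup of $\R$, and let $A$ be one of the
algebras $\ell^{1}(G^{+})$, $M(G)$, $\ell^{1}(G^{+},\omega)$. Then every null
sequence in $A$ has the form $(x_{1}b_{m}+x_{2}c_{m})$ with $x_{1},x_{2}\in A$
and $b_{m},c_{m}\rightarrow0$. In particular, every element of $A$ is a sum of
two products.
\end{corollary}

It follows that a big disc algebra has no non-zero point derivation at the
centre, continuous or not.

For a non-zero locally finite complex measure $\mu$ on $[0,\infty)$, let
$\alpha(\mu)$ be the least point of its closed support. Titchmarsh's convolution
theorem says that the convolution of two such measures is non-zero and that
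$\alpha(\mu\ast\mu')=\alpha(\mu)+\alpha(\mu')$ (see \cite[Section 4.7]{D00}).

\begin{theorem}
\label{radical}There is a separable commutative radical Banach algebra in which
every element is a sum of two products and some element is not a product.
\end{theorem}

\begin{proof}
The algebra $B=\ell^{1}(\Q^{+},\omega)$ is radical, since all $z^{t}$ are
quasinilpotent. Give $R=B\oplus B\oplus B$ the sum norm and the product
\[
(b,\xi_{1},\xi_{2})(b',\xi_{1}',\xi_{2}')
=(bb',\,b\xi_{1}'+b'\xi_{1},\,b\xi_{2}'+b'\xi_{2}).
\]
Then $R$ is separable, commutative and radical. As in Example \ref{ex}, the
elements $(z^{\tau},0,0)$ are bounded approximate divisors of length $1$. So
every element of $R$ is a sum of two products.

Take $f\in B$ with $\alpha(f)=0$, and suppose that $(0,z^{1},f)$ is the product
displayed above. Then $bb'=0$, so we may assume that $b'=0$. Thus
$z^{1}=b\xi_{1}'$ and $f=b\xi_{2}'$, whence $\alpha(b)=0$ and
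$\alpha(\xi_{1}')=1$. All exponents of $b$ are positive, so the coefficient of
$z^{1}$ in $b\xi_{1}'$ is zero. This is a contradiction.
\end{proof}

This argument depends on an ideal with zero square. Semisimple examples require
a different method.

\section{Series with independent exponents}

\subsection{Polygons}

The Morse function in the next proof is standard (see \cite{FS07}). We give the
argument because we need connectedness in the universal cover of the torus.

\begin{lemma}
\label{polygon}Let $r_{1},\dots,r_{N}>0$ and $w\in\C$ satisfy
$\sum_{j}r_{j}>|w|+8\max_{j}r_{j}$. Assume that $w\neq0$ and that
$|w|\neq|\sum_{j}\epsilon_{j}r_{j}|$ for all signs $\epsilon_{j}=\pm1$. Then
\[
Z=\Bigl\{\theta\in\R^{N}:\sum_{j}r_{j}e^{i\theta_{j}}=w\Bigr\}
\]
is a connected smooth manifold of dimension $N-2$.
\end{lemma}

\begin{proof}
Consider $\Phi(\theta)=\sum r_{j}e^{i\theta_{j}}$ on the torus
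$\mathbb{T}^{N}$. At a critical point of $\Phi$ all summands are parallel, so
$w$ is a regular value. Let $Z_{0}=\Phi^{-1}(w)\subset\mathbb{T}^{N}$ and
$P=|\Phi-w|^{2}$. For small $\varepsilon$ the set $\{P\leq\varepsilon\}$ is a
tubular neighbourhood of $Z_{0}$.

Let $\theta$ be a critical point of $P$ outside $Z_{0}$. Write
$\Phi(\theta)-w=d\zeta$ with $d>0$ and $|\zeta|=1$. Then
$r_{j}e^{i\theta_{j}}=a_{j}\zeta$ with $a_{j}=\pm r_{j}$, and
$w=(\sum a_{j}-d)\zeta$. The quadratic term of $P(\theta+x)$ is
\[
Q(x)=\Bigl(\sum a_{j}x_{j}\Bigr)^{2}-d\sum a_{j}x_{j}^{2}.
\]
A vector $x$ in the kernel of $Q$ satisfies $dx_{j}=\sum_{l}a_{l}x_{l}$ for all
$j$. If $x\neq0$, this gives $d=\sum a_{l}$, that is, $w=0$. So $Q$ is
non-degenerate.

Since $\sum a_{j}>-|w|$, we have
\[
2\sum_{a_{j}>0}r_{j}>\sum_{j}r_{j}-|w|>8\max_{j}r_{j}.
\]
Thus at least five of the $a_{j}$ are positive. The form $Q$ is negative
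definite on the vectors that are supported on these indices and satisfy
$\sum a_{j}x_{j}=0$. Its index is therefore at least $4$.

By Morse theory \cite[\S3]{M63}, $\mathbb{T}^{N}$ is obtained from $Z_{0}$, up
to homotopy, by attaching cells of dimension at least $4$. Hence $Z_{0}$ is
non-empty and connected, and $\pi_{1}(Z_{0})$ maps onto
$\pi_{1}(\mathbb{T}^{N})$. So the preimage $Z$ of $Z_{0}$ in $\R^{N}$ is
connected.
\end{proof}

\subsection{The zeros of two factors}

From now on, spans and independence of real numbers are taken over $\Q$. We say
that a set in a Euclidean space has dimension at most $m$ if it is covered by
countably many smooth images of manifolds of dimension at most $m$. A closed
subset of dimension at most $m-2$ cannot disconnect a connected $m$-manifold
\cite[Chapters IV and VII]{HW41}.

\begin{theorem}
\label{zeros}Let $p=\sum_{j=1}^{N}c_{j}z^{\lambda_{j}}+q$, where $c_{j}\neq0$,
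$0\neq q\in\ell^{1}[0,\infty)$, and $\lambda_{1},\dots,\lambda_{N}>0$ are
independent modulo the span of $\supp q$. Put
$r_{j}(\sigma)=|c_{j}|e^{-\lambda_{j}\sigma}$. Let $I\subset(0,\infty)$ be an open
interval on which
\begin{equation}
\sum_{j=1}^{N}r_{j}(\sigma)>\sum_{t}|q_{t}|e^{-t\sigma}
+8\max_{j}r_{j}(\sigma).\label{flat}
\end{equation}
If $p=gh$ with $g,h\in\mathcal{A}$, then one of $g,h$ has no zeros in
$\Gamma\times I$.
\end{theorem}

\begin{proof}
By (\ref{flat}), $N\geq9$. Choose $\Q$-linear maps $l_{j}:\R\rightarrow\Q$ that
vanish on $\supp q$ and satisfy $l_{j}(\lambda_{m})=\delta_{jm}$. The formula
$\chi_{\theta}(t)=\exp(i\sum\theta_{j}l_{j}(t))$ defines a continuous
homomorphism $\theta\mapsto\chi_{\theta}$ from $\R^{N}$ to $\Gamma$, and
\[
p(\chi\chi_{\theta},s)=\sum_{j}w_{j}+q(\chi,s),\qquad\text{where }
w_{j}=c_{j}\chi(\lambda_{j})e^{i\theta_{j}}e^{-\lambda_{j}s}.
\]
The set $\{(\chi\chi_{\theta},\sigma):\theta\in\R^{N}\}$ will be called the
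\textit{slice} through $(\chi,\sigma)$.

\textit{Step 1. Good zeros.} Fix $\chi$ and put
$\Psi(\theta,s)=(p,\partial_{s}p)(\chi\chi_{\theta},s)\in\C^{2}$. Then
$\partial\Psi/\partial\theta_{j}=iw_{j}(1,-\lambda_{j})$. Call a point
\textit{degenerate} if these $N$ vectors do not span $\C^{2}$ over $\R$. A zero
of $p$ is \textit{good} if it is not degenerate and $\partial_{s}p\neq0$ there.
All other zeros are \textit{bad}. At a good zero exactly one of $g,h$ vanishes.

At a degenerate point there is a unit vector $(\alpha,\beta)\in\C^{2}$ with
\[
\re\bigl(iw_{j}(\alpha-\beta\lambda_{j})\bigr)=0\qquad(1\leq j\leq N).
\]
For given $s,\alpha,\beta$ this determines $\theta_{j}$ modulo $\pi$, unless
$\alpha=\beta\lambda_{j}$. The exception occurs for at most one $j$, and then
$(\alpha,\beta)$ is confined to a circle. So for fixed $s$ the degenerate
$\theta$ form a set of dimension at most $3$. Near a non-degenerate point the
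equation $\Psi=0$ defines a submanifold of codimension $4$. Therefore the bad
zeros form a set of dimension at most $N-4$ in $\theta$ for fixed $s$. The same
description shows that they form a set of dimension at most $N-2$ in
$(\theta,s)$.

\textit{Step 2. Two open sets.} Let $U_{g}$ be the set of points of
$\Gamma\times I$ whose slice contains a good zero at which $g$ vanishes. Define
$U_{h}$ in the same way.

At such a zero $h\neq0$, and $p$ is a submersion as a function of $\theta$. By
the implicit function theorem, nearby slices contain nearby zeros of $p$. These
are again good, and $h\neq0$ there. So $U_{g}$ is open, and so is $U_{h}$.

Let $(\chi,\sigma)\in\Gamma\times I$. By (\ref{flat}), each of the numbers
$r_{1}(\sigma),\dots,r_{N}(\sigma),|q(\chi,\sigma)|$ is less than the sum of the
others. Hence they are the side lengths of a closed planar polygon that is not
contained in a line (the last side may have length zero). This gives a zero of
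$p$ in the slice at which the $w_{j}$ are not all parallel. The zeros in the
slice near it form a manifold of dimension $N-2$ in $\theta$, so some of them
are good. Thus $U_{g}\cup U_{h}=\Gamma\times I$.

\textit{Step 3. The sets are disjoint.} Fix $\chi$ and signs $\epsilon_{j}$. The
functions
\[
q(\chi,\sigma)\quad\text{and}\quad
|q(\chi,\sigma)|^{2}-\Bigl(\sum_{j}\epsilon_{j}r_{j}(\sigma)\Bigr)^{2}
\]
are Laplace transforms of non-zero measures. For the second one, note that the
coefficient of $e^{-2\lambda_{1}\sigma}$ is $-|c_{1}|^{2}$, by independence. So
their zeros in $I$ are isolated. Hence Lemma \ref{polygon} applies, with
$w=-q(\chi,\sigma)$, for a dense set of points $(\chi,\sigma)\in\Gamma\times I$.

For such a point the set $\{\theta:p(\chi\chi_{\theta},\sigma)=0\}$ is a connected
manifold of dimension $N-2$. By Step 1 it stays connected when the closed set of
bad zeros is removed. What remains is the disjoint union of the relatively
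closed sets $\{g=0\}$ and $\{h=0\}$, so one of these is empty. Thus the open set
$U_{g}\cap U_{h}$ misses a dense set, and is empty.

\textit{Step 4.} Since $\Gamma\times I$ is connected, we may assume that
$U_{g}=\varnothing$. Suppose that $g(\chi,\sigma)=0$ with $\sigma\in I$. The
function $g(\chi,\cdot)$ is not identically zero, because $p(\chi,\cdot)$ is
not. By Hurwitz's theorem, for all small $\theta$ the function
$g(\chi\chi_{\theta},\cdot)$ has a zero $\sigma'+iy$ with $\sigma'\in I$. By Step
1, for almost every $\theta$ all zeros of $p(\chi\chi_{\theta},\cdot)$ are good.
For a small $\theta$ of this kind,
$(\chi\chi_{\theta}e_{y},\sigma')\in U_{g}$. This is a contradiction.
\end{proof}

\subsection{Maximal ideals of uniform algebras}

The intervals $\Lambda_{j}=[1/(j+\frac{1}{2}),1/j]$, $j\geq1$, are pairwise
disjoint. Let $\mathcal{P}$ be the set of all series
\[
p=\sum_{j=1}^{\infty}c_{j}z^{\lambda_{j}}\qquad\text{with }|c_{j}|=j^{-2}
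\text{ and }\lambda_{j}\in\Lambda_{j}.
\]
For $k\geq0$, we call $p$ and the sequence $(\lambda_{j})$ $k$\textit{-generic}
if the numbers $\lambda_{j}$, $j>k$, are independent modulo the span of
$\lambda_{1},\dots,\lambda_{k}$. Put $\sigma_{k}=36(k+4)$.

\begin{corollary}
\label{constant}Let $p\in\mathcal{P}$ be $k$-generic, and let $p=gh$ with
$g,h\in\mathcal{A}$. Then one of the functions $J_{g},J_{h}$ is a finite
constant on $(\sigma_{k},\infty)$.
\end{corollary}

\begin{proof}
Let $r_{j}(\sigma)=j^{-2}e^{-\lambda_{j}\sigma}$ and $\sigma\geq1$. Since
$1/(2j)\leq\lambda_{j}\leq1/j$, we have
\[
\max_{j}r_{j}(\sigma)\leq\sigma^{-2}\max_{x>0}x^{2}e^{-x/2}<3\sigma^{-2},\qquad
\sum_{j}r_{j}(\sigma)\geq e^{-1}\sum_{j\geq\sigma}j^{-2}>\frac{1}{6\sigma}.
\]
For $\sigma\geq\sigma_{k}$ this gives $\sum_{j}r_{j}>(2k+8)\max_{j}r_{j}$, and so
\[
\sum_{j>k}r_{j}>\sum_{j\leq k}r_{j}+8\max_{j}r_{j}.
\]
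Fix $m\geq1$. Single out the terms of $p$ with $k<j\leq k+N$, and let $q$ be the
sum of the others. For large $N$, (\ref{flat}) holds on
$(\sigma_{k},\sigma_{k}+m)$. By Theorem \ref{zeros}, one of the factors has no
zeros over this interval. The same factor, say $g$, occurs for infinitely many
$m$. So $J_{g}$ is affine on $(\sigma_{k},\infty)$, by (2$_{J}$).

Let $j>k$. Translations of $\Gamma$ can rotate the $j$th term of $p$ while
fixing all the others. Averaging over these rotations and using Jensen's
formula, we get $J_{p}\geq\log r_{j}$. Hence
\[
-\lambda_{j}\sigma-2\log j-\log\|h\|\leq J_{g}(\sigma)\leq\log\|g\|.
\]
So the slope of $J_{g}$ lies in $[-\lambda_{j},0]$ for all $j>k$, and it is zero.
\end{proof}

\begin{theorem}
\label{uniform}Let $G$ be a subgroup of $\R$ of infinite rank. Then every
element of $M(G)$ is a sum of two products, but $M(G)$ does not factor.
\end{theorem}

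\begin{proof}
The group $G$ is dense, so the first assertion is in Corollary \ref{two}. The
points of $G$ in any open interval generate $G$. Hence we can choose independent
numbers $\lambda_{j}\in G\cap\Lambda_{j}$. The series
$p=\sum j^{-2}z^{\lambda_{j}}$ is $0$-generic and belongs to $M(G)$. By Corollary
\ref{constant} and (3$_{J}$), it is not a product of two elements of $M(\R)$.
\end{proof}

For countable $G$, such as the group of logarithms of positive rational
numbers, $M(G)$ is a maximal ideal of a separable uniform algebra.

\section{Series with exponents in an arbitrary dense group}

\subsection{Perturbation of exponents}

For a finite measure $\mu$ on $[0,\infty)$, let
$\widehat{\mu}(s)=\int e^{-ts}d\mu(t)$. We denote the discrete and continuous
parts of $\mu$ by $\mu_{d}$ and $\mu_{c}$. We use the following fact.

\begin{enumerate}
\item[$(\ast)$] If holomorphic functions $\varphi_{n}$ converge locally uniformly
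on $\{\re s>0\}$ to $\varphi\not\equiv0$, then
$\log|\varphi_{n}|\rightarrow\log|\varphi|$ in $L^{2}$ on each compact vertical
segment in this half-plane.
\end{enumerate}

\noindent To see this, divide out the zeros near the segment. They converge by
Hurwitz's theorem, and the map $a\mapsto\log|\,\cdot-a|$ is continuous from $\C$
to $L^{2}$ of the segment.

The functions $\widehat{p}$, $p\in\mathcal{P}$, form a compact family for
locally uniform convergence. It does not contain $0$, and it is invariant under
$p\mapsto p^{\chi}$, in particular under vertical translations. By $(\ast)$, for
each $\sigma>0$ there is $K(\sigma)\geq0$ such that
\begin{equation}
\int_{y_{0}}^{y_{0}+1}\log^{2}|\widehat{p}(\sigma+iy)|\,dy\leq K(\sigma)^{2},
\qquad\int_{\Gamma}\log^{2}|p(\chi,\sigma)|\,d\chi\leq K(\sigma)^{2}
\label{L2}
\end{equation}
for all $p\in\mathcal{P}$ and $y_{0}\in\R$. The second inequality is the average
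of the first over all $p^{\chi}$. Thus
\[
-K(\sigma)\leq J_{p}(\sigma)\leq\log\sum_{j}j^{-2}e^{-\sigma/(2j)},
\]
and the right side tends to $-\infty$. So we can fix numbers
$s_{1}<s_{2}<\cdots$ such that $s_{k}>\sigma_{k}$ and
\begin{equation}
J_{p}(s_{k})-J_{p}(s_{k+1})\geq1\qquad(p\in\mathcal{P},\ k\geq1).\label{drop}
\end{equation}
If $a\in\mathcal{A}$ is a factor of an element of $\mathcal{P}$, then $J_{a}$ is
finite, and we put
\[
\Delta_{k}(a)=J_{a}(s_{k})-J_{a}(s_{k+2})\geq0.
\]

\begin{proposition}
\label{stable}Let $k\geq1$, and let
$p_{n}=\sum_{j}j^{-2}z^{\lambda_{j,n}}\in\mathcal{P}$. Suppose that
$\lambda_{j,n}\rightarrow\lambda_{j}$ for each $j$, where $(\lambda_{j})$ is
$k$-generic. If $p_{n}=g_{n}h_{n}$ for bounded sequences $(g_{n})$ and $(h_{n})$
in $\ell^{1}[0,\infty)$, then
\[
\min\{\Delta_{k}(g_{n}),\Delta_{k}(h_{n})\}\rightarrow0.
\]
\end{proposition}

\begin{proof}
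The hypotheses pass to subsequences, so it suffices to prove the conclusion
along some subsequence. We may therefore assume that the measures
$|g_{n}|+|h_{n}|$ converge weak* in $C_{0}[0,\infty)^{\ast}$ to a finite measure
$\nu$.

Let $\mathcal{K}$ be the set of pairs of measures $(\mu,\mu')$ such that
$|\mu|,|\mu'|\leq\nu$ and $\mu\ast\mu'$ is an element of $\mathcal{P}$ with
exponents $\lambda_{j}$. Continuous measures form an ideal under convolution, so
for such a pair
\[
\mu_{d}\ast\mu_{d}'=\mu\ast\mu'.
\]
By Corollary \ref{constant} and (\ref{drop}), one of the numbers
$\Delta_{k}(\mu_{d}),\Delta_{k}(\mu_{d}')$ is $0$ and the other is at least $2$.

For $T\geq1$ put
\[
D_{T}(\mu)=\frac{1}{2T}\int_{-T}^{T}\bigl(\log|\widehat{\mu}(s_{k}+iy)|
-\log|\widehat{\mu}(s_{k+2}+iy)|\bigr)\,dy.
\]
We claim that
\begin{equation}
D_{T}(\mu)\rightarrow\Delta_{k}(\mu_{d})\quad\text{as }T\rightarrow\infty,
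\text{ uniformly for }(\mu,\mu')\in\mathcal{K}.\label{claim}
\end{equation}

Let $\sigma\in\{s_{k},s_{k+2}\}$ and $p=\mu\ast\mu'$. We have
\[
|\widehat{p}|/\|\nu\|\leq|\widehat{\mu}|\leq\|\nu\|,\qquad
|p(\chi,\sigma)|/\|\nu\|\leq|\mu_{d}(\chi,\sigma)|\leq\|\nu\|.
\]
By (\ref{L2}), the means of $\log^{2}|\widehat{\mu}(\sigma+iy)|$ over $[-T,T]$ and
of $\log^{2}|\mu_{d}(\chi,\sigma)|$ over $\Gamma$ are bounded by a constant $K'$
independent of $T$ and of the pair. For $0<\eta<1$, replace $\log|\cdot|$ by the
Lipschitz function $\psi=\log\max\{|\cdot|,\eta\}$. This changes each of the
means in (\ref{claim}) by at most $K'/|\log\eta|$. So it suffices to prove
(\ref{claim}) with $\psi$ in place of $\log|\cdot|$.

Since $|\mu_{c}|\leq\nu_{c}$, the usual proof of Wiener's lemma gives
\[
\frac{1}{2T}\int_{-T}^{T}|\widehat{\mu_{c}}(\sigma+iy)|^{2}dy
\leq\iint\Bigl|\frac{\sin T(t-t')}{T(t-t')}\Bigr|\,d\nu_{c}(t)\,d\nu_{c}(t')
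\rightarrow0.
\]
Hence we may replace $\widehat{\mu}(\sigma+iy)$ by $\mu_{d}(e_{y},\sigma)$. The
measures $\mu_{d}$ are dominated by $\nu_{d}$, so they lie in a norm compact
subset of $\ell^{1}[0,\infty)$. The functions $\psi(\mu_{d}(\cdot,\sigma))$ then
lie in a compact subset of $C(\Gamma)$, on which (\ref{mean}) holds uniformly.
This proves (\ref{claim}).

Let $0<\varepsilon<1$, and let $V$ be the union of the two disjoint open sets
\[
\{(x,x')\in\R^{2}:x<\varepsilon,\ x'>1\},\qquad
\{(x,x')\in\R^{2}:x>1,\ x'<\varepsilon\}.
\]
By (\ref{claim}) we can fix $T$ such that $(D_{T}(\mu),D_{T}(\mu'))\in V$ for all
$(\mu,\mu')\in\mathcal{K}$. We assert that for all large $n$
\begin{equation}
\bigl(D_{T}(g_{n}^{\chi}),D_{T}(h_{n}^{\chi})\bigr)\in V
\quad\text{for every }\chi\in\Gamma.\label{inV}
\end{equation}
Otherwise (\ref{inV}) fails for infinitely many $n$, at characters $\chi_{n}$.
Along a subsequence, $g_{n}^{\chi_{n}}\rightarrow\mu$ and
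$h_{n}^{\chi_{n}}\rightarrow\mu'$ weak*, and $\chi_{n}(\lambda_{j,n})$ converges
for each $j$. Then $|\mu|,|\mu'|\leq\nu$. The Laplace transforms converge locally
uniformly for $\re s>0$, so $(\mu,\mu')\in\mathcal{K}$. By $(\ast)$, the pairs in
(\ref{inV}) converge to $(D_{T}(\mu),D_{T}(\mu'))$, a point of the open set $V$.
This is a contradiction.

For fixed $n$ the pair in (\ref{inV}) depends continuously on $\chi$, by
$(\ast)$ and the norm continuity of $\chi\mapsto g_{n}^{\chi}$ and
$\chi\mapsto h_{n}^{\chi}$. As $\Gamma$ is connected, the pair stays in one part
of $V$. Suppose, for instance, that $D_{T}(g_{n}^{\chi})<\varepsilon$ for all
$\chi$. Then, by Fubini's theorem and the invariance of Haar measure,
\[
\Delta_{k}(g_{n})=\int_{\Gamma}D_{T}(g_{n}^{\chi})\,d\chi\leq\varepsilon.
\]
In the other case $\Delta_{k}(h_{n})\leq\varepsilon$.
\end{proof}

\subsection{Semigroup algebras}

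\begin{theorem}
\label{main}Let $G$ be a dense subgroup of $\R$. Then

\begin{enumerate}
\item Every element of $\ell^{1}(G^{+})$ is a sum of two products of elements of
$\ell^{1}(G^{+})$;

\item There is $f\in\ell^{1}(G^{+})$ which is not a product of two elements of
$\ell^{1}(\R^{+})$.
\end{enumerate}

\noindent In particular, $\ell^{1}(\Q^{+})$ is a separable commutative semisimple
Banach algebra that factors weakly and does not factor.
\end{theorem}

\begin{proof}
(1) is contained in Corollary \ref{two}.

(2) Let $G_{0}$ be a countable dense subgroup of $G$. Choose points $\kappa_{j}$
in the interior of $\Lambda_{j}$ that are independent modulo the span of
$G_{0}$. We define $\lambda_{k}\in G_{0}\cap\Lambda_{k}$ and $\delta_{k}>0$ by
induction, taking $\lambda_{1}$ arbitrarily.

Suppose that $\lambda_{1},\dots,\lambda_{k}$ have been chosen. The sequence
$(\lambda_{1},\dots,\lambda_{k},\kappa_{k+1},\kappa_{k+2},\dots)$ is $k$-generic.
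By Proposition \ref{stable} there is $\delta_{k}>0$ with the following property.
Let $p=\sum j^{-2}z^{\lambda_{j}'}\in\mathcal{P}$, where
$\lambda_{j}'=\lambda_{j}$ for $j\leq k$ and $|\lambda_{j}'-\kappa_{j}|<\delta_{k}$
for $j>k$. Then every factorization $p=gh$ in $\ell^{1}[0,\infty)$ with
$\|g\|,\|h\|\leq k$ satisfies
\begin{equation}
\min\{\Delta_{k}(g),\Delta_{k}(h)\}<2^{-k}.\label{small}
\end{equation}
Choose $\lambda_{k+1}\in G_{0}\cap\Lambda_{k+1}$ with
$|\lambda_{k+1}-\kappa_{k+1}|<\min\{\delta_{1},\dots,\delta_{k}\}$.

Put $f=\sum j^{-2}z^{\lambda_{j}}$, and suppose that $f=gh$ with
$g,h\in\ell^{1}(\R^{+})$. Take an integer $k_{0}\geq\max\{\|g\|,\|h\|\}$. Then
(\ref{small}) holds for all $k\geq k_{0}$. We may assume that
$\Delta_{k_{0}}(g)<2^{-k_{0}}$.

If $\Delta_{k}(g)<2^{-k}$ and $\Delta_{k+1}(h)<2^{-k-1}$, then (1$_{J}$) gives
\[
J_{f}(s_{k+1})-J_{f}(s_{k+2})\leq\Delta_{k}(g)+\Delta_{k+1}(h)<1,
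\]
contrary to (\ref{drop}). By (\ref{small}) and induction, it follows that
$\Delta_{k}(g)<2^{-k}$ for all $k\geq k_{0}$. Hence the sequence $J_{g}(s_{k})$
is bounded below. This contradicts (3$_{J}$), since $s_{k}\rightarrow\infty$.
\end{proof}

\begin{remark}
By Theorem $\ref{main}$, the number $2n$ in Theorem $\ref{cohen}$ cannot be
lowered for $n=1$, even if one asks only for the factorization of single
elements.
\end{remark}

The proof of Proposition \ref{stable} uses the $\ell^{1}$-norm through the
dominating measure $\nu$, and it does not apply to the uniform norm. So the
following case is not covered by our results.

\begin{problem}
Does $M(\Q)$ factor?
\end{problem}

\end{document}
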